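# Almost all set-theoretic solutions of the Yang–Baxter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic number and the typical structure of finite non-degenerate set-theoretic solutions of the Yang–Baxter equation. Up to isomorphism, the numbers of all solutions and of involutive solutions on $n$ points are, with exponentially small relative error,

$$\sum_{a+2b=n}\frac{4^{\,b(n-b)}}{a!\,b!}\qquad\text{and}\qquad\sum_{a+2b=n}\frac{I(a)\,2^{\,b(n-b)}}{a!\,b!},$$

where $I(a)=\#\{\theta\in S_a:\theta^2=1\}$. All but an exponentially small proportion of solutions belong to one explicit family. In particular, almost all solutions are multipermutation. The typical level is exactly 2 for general solutions and exactly 3 for involutive ones. This solves two problems of Vendramin.

## 1. Introduction

A *solution* is a finite set $X$ with a bijection $r:X^2\to X^2$, written $r(x,y)=(\sigma_xy,\tau_yx)$, such that all $\sigma_x,\tau_y$ are permutations and

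$$r_1r_2r_1=r_2r_1r_2,\qquad r_1=r\times\mathrm{id},\quad r_2=\mathrm{id}\times r .$$

It is *involutive* if $r^2=\mathrm{id}$. Identifying points that have the same pair $(\sigma_x,\tau_x)$ gives a new solution $\operatorname{Ret}X$ [ESS, LV]. The solution is *multipermutation of level $k$* if $k$ is least with $|\operatorname{Ret}^kX|=1$.

Drinfeld [D] proposed the study of set-theoretic solutions, and braces and skew braces were developed to describe them. Brzeziński [Br] introduced trusses to explain the brace law. He derived solutions from trusses and asked whether new classes of solutions can be built in this way. Behind all these constructions is the question of what the solutions actually are. We answer it for all but an exponentially small proportion of them.

Vendramin posed two precise forms of this question.

* **Problem A** ([V2, Problem 5], [V3, Problem 4.15]). Estimate the number of isomorphism classes of solutions, and of involutive solutions, of size $n\to\infty$.
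* **Problem B** ([V3, §5.2]). Prove that almost all solutions are multipermutation.

### Previous results

Involutive solutions have been enumerated by computer for $n\le10$, and general solutions for $n\le8$ [ESS, AMV].

Jedlička, Pilitowska and Zamojska-Dzienio [JPZ] showed that there are $2^{(1/4+o(1))n^2}$ involutive solutions of level at most 2. They conjectured the bound $2^{O(n^2)}$ for all involutive solutions [JPZ, Conjecture 8.5].

More is known for *racks*, the solutions in which every $\tau_y$ is the identity. Blackburn [Bl] and Ashford and Riordan [AR] proved that there are $2^{(1/4+o(1))n^2}$ racks. Saki and Faghihi [SF] recently proved that, for some $c>0$, all but a proportion $2^{-cn}$ of racks, and of quandles, have only orbits of size at most 2.

To my knowledge, even the leading term of the logarithm in Problem A was unknown, both for involutive and for general solutions.

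### The theorem

Define $\alpha_x=\sigma_x^{-1}$, and define $\beta_y$ by

$$r(x,\alpha_xy)=(y,\beta_yx).\tag{1}$$

Each $\beta_y$ is injective, hence a permutation, because $r$ is injective. We treat six classes at once.

| class | condition | $d$ | $q$ | $\omega(a)$ |
|---|---|---|---|---|
| all solutions | none | 2 | 0 | 1 |
| biquandles | $\alpha_xx=\beta_xx$ | 2 | 1 | 1 |
| involutive | $\alpha=\beta$ | 1 | 0 | $I(a)$ |
| square-free involutive | $\alpha=\beta,\ \alpha_xx=x$ | 1 | 1 | 1 |
| racks | $\beta_x=\mathrm{id}$ | 1 | 0 | 1 |
| quandles | $\beta_x=\mathrm{id},\ \alpha_xx=x$ | 1 | 1 | 1 |

**Standard solutions.** A *frame* is a decomposition $X=E\sqcup B_1\sqcup\dots\sqcup B_b$ with $|E|=a$ and $|B_j|=2$. Its *parts* are the pairs $B_j$ and the singletons of $E$. Write $[x]$ for the part containing $x$, and $t_j$ for the transposition of $B_j$.

A *datum* on the frame consists of a permutation $\theta$ of $E$ with $\theta^2=\mathrm{id}$ and two matrices $c_\alpha,c_\beta$ over $\mathbb F_2$. Their rows are indexed by the parts and their columns by the pairs. Put

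$$\alpha_x=(x\ \,\theta x)\prod_jt_j^{\,c_\alpha([x],B_j)},\qquad \beta_x=(x\ \,\theta x)\prod_jt_j^{\,c_\beta([x],B_j)},\tag{2}$$

where the transposition $(x\ \,\theta x)$ is omitted unless $\theta$ moves $x$. The datum must satisfy the following conditions, which depend on the class.

* $\theta=\mathrm{id}$, except in the class of all involutive solutions.
* $c_\alpha=c_\beta$ in the two involutive classes, and $c_\beta=0$ for racks and quandles.
* $c_\alpha(B_j,B_j)=c_\beta(B_j,B_j)$ for biquandles, and $c_\alpha(B_j,B_j)=0$ in the other two classes with $q=1$.

A frame therefore carries $\omega(a)2^{db(a+b)-qb}$ data. By Lemma 4 below, each datum defines a solution in the class. We call these solutions *standard*.

Fix a class. Let $N(n)$ be the number of its solutions on $\{1,\dots,n\}$, and $\widetilde N(n)$ the number of isomorphism classes. Logarithms are to base 2.

**Theorem 1.** *Put $m(a,b)=\omega(a)\,2^{db(a+b)-qb}/(a!\,b!)$. The following hold in each of the six classes. Proportions may be taken among labelled solutions or among isomorphism classes.*

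**(a)** *With relative error at most $(3/4)^{dn/2+o(n)}$,*
$$\widetilde N(n)\sim\sum_{a+2b=n}m(a,b),\qquad N(n)\sim n!\sum_{a+2b=n}2^{-b}\,m(a,b).$$

**(b)** *The proportion of solutions that are not standard equals $(3/4)^{dn/2+o(n)}$. Every standard solution is multipermutation of level at most 3.*

**(c)** *A proportion tending to 1 of the solutions are standard with $a=(1/d+o(1))\log n$. A proportion tending to 1 have level exactly 3 in the class of involutive solutions, and level exactly 2 in each of the other five classes.*

This solves Problems A and B. In particular,
$$\log\widetilde N(n)=\tfrac d4n^2-\tfrac12n\log n+O(n),$$
which gives the sharp form of the conjecture in [JPZ]. The theorem is new for the first four classes. For racks and quandles it recovers the results of [AR] and [SF].

There are three further consequences.

* Involutive solutions of level at most 2 have the full logarithmic growth rate, yet they form a vanishing proportion of all involutive solutions.
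* Gateva-Ivanova [G] conjectured that square-free involutive solutions are multipermutation. This is false in general [V1], but it holds with an exponentially small proportion of exceptions.
* An involutive solution is multipermutation exactly when its structure group is left-orderable, equivalently poly-$\mathbb Z$ [BCV]. So almost all involutive solutions have such a structure group.

### Method

We count by encoding. This strategy, and the use of a random sample to deal with points of high degree, come from [AR]. Standard solutions with $\theta=\mathrm{id}$ are of the known "2-reductive" type [Bl, JPZ].

In a rack the maps $\alpha_x$ are automorphisms, so the maps belonging to one orbit are conjugate. This fails for general solutions, where we have only a relation among four of the maps. Section 3 uses that relation to show that a typical solution is approximately a union of two-point orbits. Section 4 makes the structure exact outside $n^{0.99}$ points. Section 5 deals with the remaining points, and Section 6 completes the count. The proof is self-contained.

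## 2. Preliminaries

We regard $\alpha$ and $\beta$ as two *tables*. The letters $\delta,\varepsilon$ range over $\{\alpha,\beta\}$, and $\bar\varepsilon$ denotes the other symbol. The *entry* of $\varepsilon$ in row $x$ and column $z$ is $\varepsilon_xz$.

Orbits and invariant sets refer to the group generated by all $\alpha_x,\beta_x$. An invariant subset is a solution in the same class. A *twin orbit* is an orbit $\{y,y'\}$ of size two with $\alpha_y=\alpha_{y'}$ and $\beta_y=\beta_{y'}$.

The next lemma is Rump's description of solutions by $q$-cycle sets [R].

**Lemma 2.** *Let $\alpha_x,\beta_x$ be permutations of $X$. The bijection $r$ defined by (1) satisfies the braid relation if and only if*

$$\delta_{\varepsilon_xy}\,\varepsilon_x=\varepsilon_{\bar\varepsilon_yx}\,\delta_y\qquad\text{for all }x,y,\delta,\varepsilon.\tag{$\star$}$$

*Proof.* Write $x\cdot y=\alpha_xy$ and $x:y=\beta_xy$. Every triple has the form $(x,\ x\cdot y,\ (x\cdot y)\cdot(x\cdot z))$. By (1), its images under $r_2r_1r_2$ and $r_1r_2r_1$ are
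$$(z,\ u,\ u:(z:x))\qquad\text{and}\qquad(v,\ v:y,\ (y\cdot v):(y:x)),$$
where $u,v$ are defined by $(z:x)\cdot u=(x\cdot z):(x\cdot y)$ and $(y:x)\cdot(y\cdot v)=(x\cdot y)\cdot(x\cdot z)$. The images always agree exactly when
$$\begin{aligned}(x\cdot y)\cdot(x\cdot z)&=(y:x)\cdot(y\cdot z),\\ (z:x)\cdot(z:y)&=(x\cdot z):(x\cdot y),\\ (z:y):(z:x)&=(y\cdot z):(y:x).\end{aligned}$$
These are the cases $\delta=\varepsilon=\alpha$, $\ \delta\ne\varepsilon$ and $\delta=\varepsilon=\beta$ of $(\star)$. ∎

**Lemma 3.** *If $x\neq y$ in an involutive solution, then $\alpha_xy\ne\alpha_yx$ and $\alpha_xx\ne\alpha_yy$.*

*Proof.* If $\alpha_xy=\alpha_yx$, then $(\star)$ gives $\alpha_x=\alpha_y$. Hence $\alpha_xy=\alpha_xx$ and $x=y$. Next, if $u=\alpha_xx$, then $r(x,u)=(x,u)$. Hence $x=\tau_u^{-1}u$ is determined by $u$. ∎

Call a datum *generic* if $b\ge2$, the rows of $c_\alpha$ are distinct, and no column of $c_\alpha$ is zero.

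**Lemma 4.** *Every datum defines a solution in its class, of level at most 3. For a generic datum the twin orbits are exactly the $B_j$, and the level is 2 if $\theta=\mathrm{id}$ and 3 otherwise.*

*Proof.* The permutations (2) commute and square to the identity. Suppose $x,y$ do not lie in a common 2-cycle of $\theta$. Then $\varepsilon_xy\in[y]$ and $\bar\varepsilon_yx\in[x]$, so both sides of $(\star)$ equal $\delta_y\varepsilon_x$.

If $x,y$ do lie in a common 2-cycle, then $\alpha=\beta$. For $y=x$ the identity $(\star)$ is a tautology, and for $y=\theta x$ it reads $\alpha_x^2=\alpha_y^2$. In all cases (1) gives $r(x,y)=(\alpha_xy,\beta_yx)$, so $r$ is non-degenerate. The class conditions are immediate.

In $\operatorname{Ret}X$ each $B_j$ is collapsed, and $x$ acts by the map induced by $(x\ \,\theta x)$. Thus $x$ and $\theta x$ are identified in $\operatorname{Ret}^2X$, where every point acts trivially. So $\operatorname{Ret}^3X$ is a point. If $\theta=\mathrm{id}$, then $\operatorname{Ret}^2X$ is already a point.

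For a generic datum each $B_j$ is an orbit, and $\operatorname{Ret}X$ is the set of parts. This identifies the twin orbits and shows that the level is at least 2. If $\theta x\ne x$, then $x$ acts non-trivially on $\operatorname{Ret}X$ while $B_1$ acts trivially. So $|\operatorname{Ret}^2X|>1$. ∎

From now on $X=\{1,\dots,n\}$, the integer $n$ is large, and
$$L=n^{1/15}.$$
Call a family of triples in $X^3$ *spread* if it has at least $L^4$ members and no two members agree in any coordinate.

**Lemma 5.** *Given at most $n^5$ spread families, there is $S\subseteq X$ with $|S|\le2n/L$ such that every family has a member in $S^3$.*

*Proof.* In a spread family each triple shares a point with at most six others. So the family contains at least $L^4/7$ pairwise disjoint triples. Put each point in $S$ independently with probability $1/L$. A given family misses $S^3$ with probability at most $(1-L^{-3})^{L^4/7}\le e^{-L/7}$. Also $\Pr(|S|>2n/L)\le1/2$. Finally, $n^5e^{-L/7}<1/2$. ∎

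**Encoding conventions.** When $d=2$ both tables are *free*. When $d=1$ only $\alpha$ is free, since each entry of $\alpha$ determines the corresponding entry of $\beta$.

We attach to each solution a *record*, and sometimes further bits. An entry is *known* if it is the same for all solutions in the class with the same record and the same further bits. Listing the position and value of one entry costs $O(\log n)$ bits.

## 3. Approximate structure

We use the following terms for a given solution.

* A point $z$ is *wild* if, for some $\varepsilon$, the column $(\varepsilon_xz)_{x\in X}$ takes at least $L^4$ distinct values. Otherwise it is *tame*.
* A point $z$ is *lazy* if, for each $\varepsilon$, at most $n/L$ points $x$ have $\varepsilon_xz\ne z$.
* A point is *active* if it is tame and not lazy.
* Join $y$ to $y'$ if, for some $\varepsilon$, at least $L^4$ points $x$ have $\varepsilon_xy=y'$. The components of this undirected graph are the *blocks*. Write $A(y)$ for the block of $y$.
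* An *active pair* is a block consisting of two active points.

A tame column takes fewer than $L^4$ values, and each value outside the block occurs fewer than $L^4$ times. Hence

$$\#\{x:\varepsilon_xz\notin A(z)\}<L^8\qquad(z\text{ tame}).\tag{3}$$

In particular, the point of a singleton block is not active.

**Proposition 6.** *At most $2^{dn^2/4-n^{1.95}}$ solutions have more than $nL^{-1/3}$ points outside active pairs.*

*Proof.* **Step 1: a sample.** Each map $x\mapsto\bar\varepsilon_yx$ is injective. Lemma 5 therefore gives a set $S$, with $|S|\le2n/L$, that has the following two properties.

* **(S1)** For each wild $z$ and each $y$, there are $\varepsilon,x$ such that $x$, $\bar\varepsilon_yx$ and $\varepsilon_xz$ all lie in $S$.
* **(S2)** If $(\varepsilon_xy,\varepsilon_xz)=(y',z')$ for at least $L^4$ points $x$, then one such $x$ has $x,\bar\varepsilon_yx\in S$.

For (S1), use the triples $(x,\bar\varepsilon_yx,\varepsilon_xz)$, with $x$ running over at least $L^4$ points having distinct values $\varepsilon_xz$. For (S2), use the triples $(x,\bar\varepsilon_yx,x)$.

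Record the blocks, the sets of tame and lazy points, the set $S$, and all rows and columns indexed by $S$. With $w=\bar\varepsilon_yx$, the identity $(\star)$ says

$$\delta_{\varepsilon_xy}(\varepsilon_xz)=\varepsilon_w(\delta_yz).\tag{4}$$

By (S1) and (4), every wild column is known. Every wild row is also known: apply (S1) with $z=y$ and use $\delta_y=\varepsilon_w^{-1}\delta_{\varepsilon_xy}\varepsilon_x$.

If there are fewer than $n/L$ tame points, record their rows too. This determines the solution and accounts for only $2^{O(n^2\log n/L)}$ solutions. Assume from now on that there are at least $n/L$ tame points.

**Step 2: clusters.** A *move* is a triple $(\varepsilon,x,y)$ with $x,\bar\varepsilon_yx\in S$ and $\varepsilon_xy\in A(y)$. For every $z$, this move links the position $(y,z)$ to the position $(\varepsilon_xy,\varepsilon_xz)$. Call the components of the resulting graph on $X^2$ *clusters*.

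The record determines the clusters. By (4), one entry of a table determines all entries of that table in the same cluster.

The rows of a cluster $O$ lie in a single block $A$. Put $O_y=\{z:(y,z)\in O\}$. A move maps $O_y$ bijectively onto $O_{\varepsilon_xy}$. By (S2) with $z=y$, the moves connect $A$. So all the sets $O_y$, for $y\in A$, have the same size $s(O)$, and

$$|O|=|A|\,s(O).\tag{5}$$

Write $s(y,z)=s(O)$ for $(y,z)\in O$.

**Step 3: restricting the values of an entry.** For each $z$, order the tame points $y$ by increasing $s(y,z)$, and let $Y_z$ consist of the first $\lceil n/L\rceil$. Apply Lemma 5 to the families $\{(y,y,y):y\in Y_z\}$. We obtain a set $T$ with $|T|\le2n/L$ and points $p(z)\in T\cap Y_z$. Then

$$s(p(z),z)\le s(y,z)\qquad\text{for all tame }y\notin Y_z.\tag{6}$$

For tame $z$, call the entry $\delta_yz$ *rare* if fewer than $L^4$ points $x$ satisfy
$$(\delta_xp(z),\delta_xz)=(\delta_yp(z),\delta_yz).$$
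Both $z$ and $p(z)$ are tame, so this ordered pair takes fewer than $L^8$ values. Each tame column therefore has fewer than $L^{12}\le n/L$ rare entries.

Suppose $z$ is tame and $\delta_yz$ is not rare. Then $\delta_yz\in A(z)$ and $\delta_yp(z)\in A(p(z))$. By (S2), a move links $(p(z),z)$ to $(\delta_yp(z),\delta_yz)$. If $O'$ is the cluster of $(p(z),z)$, it follows that

$$\delta_yz\in O'_{\delta_yp(z)}\cap A(z).\tag{7}$$

Add to the record:

* the function $p$, the set $T$ and the columns indexed by $T$;
* all rare entries;
* all entries $\delta_yz$ with $y\in Y_z$;
* all entries $\delta_yz\ne z$ in lazy columns.

The record lists $O(n^2/L)$ entries, so there are $2^{O(n^2\log n/L)}$ possible records.

If $\delta_yz$ is not known, then $y$ is tame, $y\notin Y_z$, the point $z$ is active, and the entry is not rare. The set in (7) is determined by the record. By (6), the entry has at most

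$$\min\{s(y,z),\,|A(z)|\}\tag{8}$$

possible values.

**Step 4: counting.** Define
$$\psi(z)=\begin{cases}0&z\text{ not active},\\ 1/2&z\text{ active and }|A(z)|=2,\\ (\log3)/3&z\text{ active and }|A(z)|\ge3.\end{cases}$$
Every positive integer $s$ satisfies $\min\{s,2\}\le2^{s/2}$ and $s\le3^{s/3}$. Thus (8) is at most $2^{s(y,z)\psi(z)}$. The same bound holds trivially for a known entry.

In each cluster, specify the entry at a position where $\psi(z)$ is least. By (5), the logarithm of the number of ways to fill the cluster $O$ in one table is at most
$$s(O)\min_{(y,z)\in O}\psi(z)\le\sum_{(y,z)\in O}\frac{\psi(z)}{|A(y)|}.$$
Let $K$ be the number of blocks and $\Psi=\sum_z\psi(z)$. Summing over clusters and free tables shows that at most $2^{dK\Psi}$ solutions have a given record.

Suppose $h$ points lie outside active pairs. Write $h=h_1+h_2$, where $h_1$ counts the singleton blocks. The contributions of blocks to $(K,\Psi)$ are as follows.

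* An active pair contributes $(1,1)$.
* A singleton contributes $(1,0)$.
* Any other block, of size $s$, contributes at most $7s/8$ to $K+\Psi$ and at least $-s$ to $K-\Psi$. For the first bound use $3/2<7/4$ if $s=2$, and $(1+\log3)/3<7/8$ if $s\ge3$.

Therefore
$$K+\Psi\le n-h_2/8,\qquad K-\Psi\ge h_1-h_2.$$
If $h_2\ge h/4$, then $(K+\Psi)^2\le n^2-h^2/32$. Otherwise $K-\Psi\ge h/2$. Since $4K\Psi=(K+\Psi)^2-(K-\Psi)^2$, in both cases
$$K\Psi\le n^2/4-h^2/128.$$
If $h>nL^{-1/3}$, then $h^2>n^{2-2/45}$. This dominates both $n^2\log n/L$ and $n^{1.95}$. ∎

## 4. Most points lie in twin orbits

In this section we consider solutions for which the set $W$ of points outside active pairs has size at most $nL^{-1/3}$. Let $\ell$ be the number of active pairs, so that $n/3\le\ell\le n/2$.

For an active pair $B$, put $F_\varepsilon(B)=\{x:\varepsilon_xB\ne B\}$. By (3),

$$|F_\varepsilon(B)|<2L^8.\tag{9}$$

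Let $c_\varepsilon(x,B)\in\mathbb F_2$ be 1 if $\varepsilon_x$ exchanges the two points of $B$, and 0 otherwise. For a free table $\delta$, the *strip* $(\delta,B)$ is the list of the $\ell$ bits $c_\delta(\min A,B)$, where $A$ runs over the active pairs.

**Lemma 7.** *There is a record of $O(n^2L^{-1/3}\log n)$ bits with the following properties.*

1. *It specifies the active pairs, the columns in $W$, the sets $F_\varepsilon(B)$, and the restrictions $\varepsilon_x|_B$ for $x\in F_\varepsilon(B)$.*
2. *Together with the single strip $(\delta,B)$, it determines the two columns of $\delta$ indexed by $B$.*

*Proof.* Record the items in property 1 and the rows in $W$. For property 2 it suffices to record, in addition, all differences
$$\Delta_\delta(A,B)=c_\delta(y,B)+c_\delta(y',B),\qquad A=\{y,y'\}\text{ an active pair}.$$
We show that this is cheap.

Call $\varepsilon_x$ *clean* if it preserves all but at most $n/L$ active pairs. By (9), for each $\varepsilon$ there are at most $L^9$ points $x$ with $\varepsilon_x$ not clean.

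Let $A=\{y,y'\}$ be an active pair. Since $y$ is not lazy, for some $\varepsilon$ at least $n/L-L^8$ points $x$ have $\varepsilon_xy=y'$. For all but $2L^9$ of these, both $\varepsilon_x$ and $\varepsilon_w$ are clean, where $w=\bar\varepsilon_yx$. By Lemma 5, applied to the triples $(x,w,x)$, we can choose such $\varepsilon,x,w$ for every $A$, with all the points $x,w$ in one set $S'$ of size at most $2n/L$. Record these choices and the rows in $S'$.

The relation $\delta_{y'}\varepsilon_x=\varepsilon_w\delta_y$ gives
$$\Delta_\delta(A,B)=c_\varepsilon(x,B)+c_\varepsilon(w,B)$$
whenever all four permutations preserve $B$. By cleanness and (9), only $O(n^2/L+nL^8)$ triples $(\delta,A,B)$ are exceptions. Record their differences individually. ∎

The record and the $d\ell$ strips determine the solution. We now show that pairs which are not twin orbits make some strips redundant.

**Proposition 8.** *At most $2^{dn^2/4-n^{1.9}}$ solutions have more than $n^{0.99}$ points outside twin orbits.*

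*Proof.* By Proposition 6 we may restrict to solutions with $|W|\le nL^{-1/3}$. An active pair that is not a twin orbit has one of two types.

* **Type I:** it is not invariant.
* **Type II:** it is an orbit $\{y,y'\}$, and $\delta_y\ne\delta_{y'}$ for some $\delta$.

Put $J=\lceil nL^{-1/4}\rceil$. Since $|W|+20J<n^{0.99}$, a solution to be counted has at least $5J$ pairs of one type. Fix that type. To each pair $B$ of this type we assign a witness, a strip, and at most two other pairs of the same type which $B$ *needs*.

*Type I.* The witness is a free table $\varepsilon$ and points $x\in X$, $z\in B$, $z'=\varepsilon_xz\notin B$. The strip is $(\varepsilon,B)$. The pair $B$ needs those other pairs of type I that contain $x$ or $z'$.

*Type II.* The witness is a table $\delta$ and a point $u$ with $\delta_yu\ne\delta_{y'}u$. The strip is $(\alpha,B)$.

Here $u\notin B$. To see this, put $f_\varepsilon(x)=c_\varepsilon(x,B)$ and restrict $(\star)$ to the invariant pair $B$:

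$$f_\delta(\varepsilon_xy)+f_\varepsilon(x)=f_\varepsilon(\bar\varepsilon_yx)+f_\delta(y).\tag{10}$$

If $u\in B$, then $f_\delta(y)\ne f_\delta(y')$, so $f_\delta(\varepsilon_xy)=f_\delta(y)+f_\varepsilon(x)$. Now (10) gives $f_\varepsilon(\bar\varepsilon_yx)=0$ for all $x$ and $\varepsilon$. Hence $f_\delta$ is identically zero, a contradiction. We say that $B$ needs the orbit of $u$ if that orbit is a pair of type II.

A directed graph with out-degrees at most 2 has a 5-colourable underlying graph, because every subgraph has a vertex of degree at most 4. So we can choose $J$ *target* pairs of the fixed type, none of which needs another.

Add the type, the targets and their witnesses to the record of Lemma 7. As further bits, give all strips except the $J$ strips assigned to the targets. Every column outside the targets is now known, in both tables. We claim that in each omitted strip all but at most $2J+4L^8$ bits are known too.

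*Recovering a strip of type I.* Let $y$ be outside the targets, and suppose that $\varepsilon_y$ and $\varepsilon_{\varepsilon_xy}$ both preserve $B$. By (9), this excludes at most $2J+4L^8$ points $y$. With $w=\bar\varepsilon_yx$ we have
$$\varepsilon_{\varepsilon_xy}\,\varepsilon_x=\varepsilon_w\,\varepsilon_y.$$
Since $\varepsilon_x$ does not preserve $B$, neither does $\varepsilon_w$. So $\varepsilon_w|_B$ is in the record. Evaluating at $z$ gives

$$\varepsilon_{\varepsilon_xy}(z')=\varepsilon_w(\varepsilon_yz).\tag{11}$$

The left side is known, because columns $y$ and $z'$ are known. If $w$ is known, then (11) determines $\varepsilon_yz\in B$, and hence $c_\varepsilon(y,B)$.

Now $w$ is an entry of $\bar\varepsilon$ in column $x$. It is known if $x\notin B$. It is also known if $d=2$, since the strip $(\bar\varepsilon,B)$ was given. For racks and quandles, $w=x$.

The remaining case is $x\in B$ in one of the two involutive classes. Let $t$ be the transposition of $B$. Then $(w,\alpha_yz)$ equals $(x,z)$ if $c_\alpha(y,B)=0$, and $(tx,tz)$ otherwise. By Lemma 3, $\alpha_{tx}(tz)\ne\alpha_xz=z'$. So $c_\alpha(y,B)=0$ exactly when the left side of (11) equals $z'$.

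*Recovering a strip of type II.* Let $B=\{y,y'\}$, and let $x$ be outside the targets. By $(\star)$,
$$\delta_{\alpha_xy}(u)=\alpha_{\beta_yx}\,\delta_y\,\alpha_x^{-1}(u).$$
The point $\beta_yx$ is known from column $x$. The orbit of $u$ is disjoint from the targets, so the restrictions of all rows to this orbit are known. Hence the right side is known, as are the two distinct points $\delta_yu$ and $\delta_{y'}u$. This determines $\alpha_xy\in\{y,y'\}$, and hence $c_\alpha(x,B)$.

The claim follows. Put the at most $J(2J+4L^8)=O(n^2L^{-1/2})$ remaining bits into the record, with their positions. The solution is now determined by the record and $d\ell^2-J\ell$ further bits. The logarithm of the number of these solutions is therefore at most
$$dn^2/4-\tfrac13n^2L^{-1/4}+O(n^2L^{-1/3}\log n).$$
Since $n^2L^{-1/4}=n^{2-1/60}$, adding the bound of Proposition 6 proves the result. ∎

## 5. The remaining points

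The *twin frame* of a solution consists of its twin orbits $B_1,\dots,B_b$ and the set $E$ of the $a$ other points. Its *core* is the pair of $b\times b$ matrices that record how the points of $B_i$ act on $B_j$. There are $2^{db^2-qb}$ possible cores.

Call a solution *exceptional* if it is not given by a datum on its twin frame. Put $N(0)=1$.

**Lemma 9.** *Fix a twin frame with $a\le n^{0.99}$, and fix a core. The number of solutions with this twin frame and core is at most*
$$N(a)\,2^{dab+O(a\log^2n)}.$$
*For the exceptional solutions the same bound holds with an additional factor $(3/4)^{db}$.*

*Proof.* The case $a=0$ is clear, so let $a\ge1$. Put $Y=X\setminus E$ and $H=\langle\alpha_y,\beta_y:y\in Y\rangle$. For $y\in Y$, the point $\bar\varepsilon_xy$ is $y$ or its twin. So $(\star)$, with $x$ and $y$ exchanged, gives $\delta_{\varepsilon_yx}\,\varepsilon_y=\varepsilon_y\delta_x$. Hence

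$$\delta_{gx}=g\,\delta_x\,g^{-1}\qquad(g\in H,\ x\in X).\tag{12}$$

Taking $x\in Y$ shows that $H$ is abelian.

Let $O_1,\dots,O_k$ be the $H$-orbits on $E$. The group $H_i$ induced on $O_i$ is abelian and transitive, so $|H_i|=|O_i|$. Put $P=\prod_iH_i\le\operatorname{Sym}(E)$.

Each $H_i$ is generated by at most $\log n$ elements. So $P$ is determined by $\lfloor\log n\rfloor$ permutations of $E$ whose restrictions to each $O_i$ generate $H_i$. There are thus at most $2^{a\log^2n}$ choices for $P$. Fix $P$, and fix the solution induced on $E$, for which there are at most $N(a)$ choices.

Let $V_0$ be the space of pairs $(f_\alpha,f_\beta)$ of functions $E\to\mathbb F_2$ that are constant on each $O_i$. We require $f_\alpha=f_\beta$ in the involutive classes, and $f_\beta=0$ for racks and quandles. Then $\dim V_0=dk$. Let $V\le V_0$ be the subspace on which (10) holds for all $x,y\in E$ and all $\delta,\varepsilon$.

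Restricting (12) and $(\star)$ to $B_j$ shows that the action of the points of $E$ on $B_j$ is described by an element of $V$. The solution is therefore determined by $b$ elements of $V$ and $db$ elements $\varepsilon_y|_E$ of $P$. The number of choices is at most

$$|V|^b|P|^{db}\le\Big(\prod_i2|O_i|\Big)^{db}\le2^{dab},\tag{13}$$

since $2s\le2^s$ for every positive integer $s$. This proves the first assertion.

We improve (13) in three cases.

1. Some $|O_i|\ge3$. Since $2s\le\frac342^s$ for $s\ge3$, we gain a factor $(3/4)^{db}$.
2. $V\ne V_0$. We gain a factor $2^{-b}\le(3/4)^{db}$.
3. All $|O_i|\le2$, but $H$ induces a proper subgroup of $P$. Then the $db$ chosen elements lie in one of fewer than $2^a$ subgroups of index 2. We gain a factor $2^{a-db}$.

It remains to show that in every other case the solution is not exceptional. So assume that all $|O_i|\le2$, that $V=V_0$, and that $H$ induces $P$ on $E$.

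*No $O_i$ of size two is invariant.* Suppose $O_i=\{z,z'\}$ is invariant. Choose $g\in H$ inducing the transposition $(z\ z')$ on $E$. Then $g$ commutes with $\delta_z$ on $E$, because $\delta_z$ preserves $O_i$. They also commute on each $B_j$. By (12), $\delta_{z'}=\delta_z$ for both tables. So $O_i$ is a twin orbit inside $E$, which is impossible.

*The four classes that do not impose $\alpha=\beta$.* If $d=2$, take $\delta=\bar\varepsilon$ in (10), with $f_\varepsilon=0$ and $f_\delta$ the indicator function of $O_i$. For racks and quandles, take $\delta=\varepsilon=\alpha$, with $f_\alpha$ that indicator function. In both cases (10) becomes $f_\delta(\varepsilon_xy)=f_\delta(y)$.

So every $O_i$ is invariant, and hence is a singleton. All rows therefore fix $E$ pointwise, and the solution has the form (2) with $\theta=\mathrm{id}$.

*The two involutive classes.* Write $x\cdot y=\alpha_xy$. The equality $V=V_0$ says:

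> For $x,y\in E$, each $O_i$ contains an even number of terms of the list $x,\ y,\ x\cdot y,\ y\cdot x$.

Suppose $O=O_i$ has size two, and let $t$ be its transposition. By (12), $t$ is an automorphism of $(E,\cdot)$. Since $O$ is not invariant, there are $x\in E$ and $y\in E\setminus O$ with $x\cdot y\in O$. The map $t$ fixes $y$ and moves $x\cdot y$, so it moves $x$. Thus $x\in O$, and parity gives $y\cdot x\notin O$. But then
$$y\cdot tx=t(y\cdot x)=y\cdot x,$$
which contradicts the injectivity of $\alpha_y$.

Hence all $O_i$ are singletons, so $H$ fixes $E$ pointwise. Parity now gives $\{x\cdot y,\ y\cdot x\}=\{x,y\}$ for distinct $x,y\in E$. Thus $\alpha_x$ fixes every $y\in E\setminus\{x\}$, except possibly one point $y$ with $x\cdot y=x$.

If there is no such point, then $\alpha_x|_E=\mathrm{id}$. If there is one, then also $y\cdot x=y$, and $\alpha_x|_E=\alpha_y|_E=(x\ y)$. The transpositions that arise are disjoint. Their product $\theta$ puts the solution in the form (2). In the square-free class, $x\cdot x=x$ forces $\theta=\mathrm{id}$. ∎

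The first assertion of Lemma 9 lets us remove $N(a)$ from the second.

**Corollary 10.** *For each twin frame with $a\le n^{0.99}$ and each core, the number of exceptional solutions is at most*
$$2^{d(n^2/4-b^2)}\,(3/4)^{dn/2+o(n)},$$
*uniformly in the frame and the core.*

*Proof.* Put $R(n)=N(n)2^{-dn^2/4}$, and note that $b^2+ab+a^2/4=n^2/4$. For each $a$ there are at most $n!$ frames and at most $2^{db^2}$ cores. Proposition 8 and Lemma 9 give, for all large $n$,
$$R(n)\le n^{2n}\max_{a\le n^{0.99}}R(a).$$
By induction, $R(n)\le Cn^{3n}$ for a constant $C$. Hence $N(a)\le2^{da^2/4+o(n)}$ uniformly for $a\le n^{0.99}$. Substitute this into the second assertion of Lemma 9, and use $b=n/2+o(n)$. ∎

## 6. Proof of Theorem 1

Let $\mathcal D$ be the set of data on a fixed frame with $a\le n^{0.99}$. The group $\Gamma=S_a\times S_b$ acts on $\mathcal D$ by permuting the points of $E$ and the pairs. Note that $|\mathcal D|/|\Gamma|=m(a,b)$.

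**Lemma 11.** *The proportion of non-generic data in $\mathcal D$ is $O(n^22^{-b})$. Moreover, the number of $\Gamma$-orbits on any $\Gamma$-invariant subset $\mathcal D'\subseteq\mathcal D$ is*
$$\big(|\mathcal D'|+O(n^22^{-b})\,|\mathcal D|\big)/|\Gamma|.$$

*Proof.* In a uniformly random datum, the entries of $c_\alpha$ away from the positions $(B_j,B_j)$ are independent uniform bits. Two given rows agree with probability at most $2^{2-b}$. A given column vanishes with probability at most $2^{1-b}$. This proves the first statement.

An element of $\Gamma$ that moves $s\ge2$ parts moves at least $s(b-1)$ of those off-diagonal positions. It therefore fixes a proportion at most $2^{-s(b-1)/2}$ of the data. There are at most $n^s$ such elements, and
$$\sum_{s\ge2}\big(n\,2^{-(b-1)/2}\big)^s=O(n^22^{-b}).$$
Burnside's orbit-counting lemma gives the second statement. ∎

Cores are data with $E=\varnothing$. So there are $(1+o(1))\,2^{db^2-qb}/b!$ cores up to reordering the pairs.

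### Part (a) and the upper bound in (b)

Put
$$\widetilde Z=\frac{2^{dn^2/4-qn/2}}{\lfloor n/2\rfloor!},\qquad Z=n!\,2^{-n/2}\,\widetilde Z .$$
The term $b=\lfloor n/2\rfloor$ shows that the two expressions in (a) are at least $\widetilde Z/2$ and $Z/2$ respectively.

Their terms with $a>n^{0.99}$ total at most $2^{dn^2/4-n^{1.9}}$, because $b(a+b)=(n^2-a^2)/4$. By Proposition 8, the same bound holds for the number of solutions whose twin frame has $a>n^{0.99}$. This bound is less than $2^{-n}\widetilde Z$. We may therefore assume that $a\le n^{0.99}$. In this range $b=n/2+o(n)$ and $b!=\lfloor n/2\rfloor!\,2^{o(n)}$.

*Exceptional solutions.* To count them up to isomorphism, fix one frame for each $a$ and one core from each $S_b$-orbit. Corollary 10 then gives at most $(3/4)^{dn/2+o(n)}\widetilde Z$ isomorphism classes.

For the labelled count, use all $n!/(a!\,b!\,2^b)$ frames, with the pairs unordered, and all cores. This gives at most $(3/4)^{dn/2+o(n)}Z$ solutions.

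*The other solutions.* Each is given by a datum on its twin frame. By Lemma 4, a solution given by a generic datum determines its frame and its datum. Two generic data on the same frame give isomorphic solutions exactly when they lie in the same $\Gamma$-orbit. Indeed, an isomorphism preserves the twin frame, and exchanging the two points of a pair does not change the datum.

By Lemma 11, for each $a$ the generic data give
$$(1+O(n^22^{-b}))\,m(a,b)\quad\text{isomorphism classes},$$
$$(1+O(n^22^{-b}))\,n!\,2^{-b}m(a,b)\quad\text{labelled solutions}.$$
The non-generic data contribute only to these error terms. Since $2^{-1/2}<3/4$, the errors are smaller than $(3/4)^{dn/2}$. This proves (a) and the upper bound in (b). The assertion about the level in (b) is Lemma 4.

### The lower bound in (b)

Partition $X$ into one copy of $\mathbb Z/3$, $\ b=\lfloor(n-3)/2\rfloor$ copies of $\mathbb Z/2$, and at most one singleton. There are $k=n-2-b$ parts.

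Let $\alpha_x$ and $\beta_x$ act on each part by translations that depend only on the part containing $x$, subject to the conditions of the class. Then $(\star)$ holds, and $r(x,y)=(\alpha_x^{-1}y,\beta_yx)$ is non-degenerate. Since $kb=n^2/4-n+O(1)$, the number of choices is
$$2^{dkb-qb}\,3^{dk-q}=2^{dn^2/4-qn/2+O(1)}\,(3/4)^{dn/2}.$$

For a proportion $1-o(1)$ of these choices the parts are the orbits. Such a solution has an orbit of size three, so it is not standard. An isomorphism between two of them permutes the pairs and acts affinely on $\mathbb Z/3$. Each isomorphism class therefore occurs at most $2\cdot b!$ times.

For the labelled count there are $n!/(6\,b!\,2^b)$ choices of the partition. The two expressions in (a) are $2^{o(n)}\widetilde Z$ and $2^{o(n)}Z$. In both senses, then, the proportion of non-standard solutions is at least $(3/4)^{dn/2+o(n)}$.

### Part (c)

By the counts above, up to an error $o(1)$ in total variation, a random solution is obtained as follows. Choose $(a,b)$ with weight $m(a,b)$, or with weight $2^{-b}m(a,b)$ in the labelled case. Then choose a frame and a generic datum uniformly. For isomorphism classes this uses Lemma 11.

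We have
$$\frac{m(a+2,b-1)}{m(a,b)}=b\cdot2^{\,q-d(a+1)}\cdot\frac{\omega(a+2)}{(a+1)(a+2)\,\omega(a)},$$
and the labelled ratio is twice this. Also $1\le\omega(a+2)/\omega(a)\le(a+1)(a+2)$, since $I(a+1)=I(a)+aI(a-1)$.

Fix $0<\eta<1$. For large $n$, the ratio exceeds $n^{\eta/2}$ when $da\le(1-\eta)\log n$. It is less than $n^{-\eta/2}$ when $da\ge(1+\eta)\log n$. So $a=(1/d+o(1))\log n$ with probability tending to 1.

In the class of involutive solutions, the probability that $\theta=\mathrm{id}$, given $a$, is $1/I(a)+o(1)$. This tends to 0 because $a\to\infty$. In the other five classes $\theta$ is always the identity. Lemma 4 gives level 3 in the first case and level 2 in the others. ∎
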